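\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{thma}{Theorem A}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\bar\partial}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\T}{\mathscr T}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\MA}{MA}

\begin{document}

\title[Polystability via logarithmic vector fields]{Polystability of the tangent sheaf of singular varieties via logarithmic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

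\begin{abstract}
We give a short proof of Guenancia's theorem that the logarithmic tangent sheaf of a canonically polarized log canonical pair, and the tangent sheaf of a klt K\"ahler Calabi--Yau space, are polystable. The only existence theorem we use is that of Aubin and Yau on compact manifolds. The main point is that the usual approximate K\"ahler--Einstein metrics have Ricci curvature uniformly bounded above on logarithmic vector fields.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{K\"ahler--Einstein metrics and stability}
Let $(X,\om)$ be a compact K\"ahler--Einstein manifold, $F\subset T_X$ a subbundle, and $p$ the orthogonal projection onto $F$. By the Chern--Weil formula, the difference of slopes $\mu(T_X)-\mu(F)$ is a positive multiple of $\int_X|\dbar p|^2\om^n$. So $F$ cannot destabilize $T_X$, and if the slopes agree then $p$ is holomorphic and splits off $F$. This argument of Kobayashi and L\"ubke (see \cite[Ch.~V]{Koba}), together with \cite{Aubin,Yau}, shows that $T_X$ is polystable when $K_X$ is ample or numerically trivial.

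\subsection*{The singular case}
Enoki \cite{Enoki} extended semistability to canonical singularities, and Guenancia \cite[Theorem A]{Gue} proved the following.

\begin{thma}
Let $X$ be a connected normal compact K\"ahler space and $D$ a reduced Weil divisor.
\begin{enumerate}
\item[(i)] If $(X,D)$ is log canonical and $K_X+D$ is ample, then $\T_X(-\log D)$ is polystable for the polarization $K_X+D$.
\item[(ii)] If $X$ is klt and $K_X$ is numerically trivial, that is $c_1(K_X)=0$ in $H^2(X,\mathbb R)$, then $\T_X$ is polystable for every K\"ahler class.
\end{enumerate}
\end{thma}

The proof in \cite{Gue} applies the Chern--Weil formula to approximate K\"ahler--Einstein metrics on a resolution, and shows that the error terms disappear in a double limit. It relies on the complete cusp metrics of \cite{KobR,TY} and their bounded geometry, on finite energy classes, on the convergence theorems of \cite{BG,EGZ}, and on both main theorems of \cite{GW}. The purpose of this note is to prove Theorem A in full without any of these, treating (i) and (ii) together. There are two ideas.

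The first is to run the Aubin--Yau Laplacian estimate against a \emph{smooth Hermitian metric $g$ on the logarithmic tangent bundle} of the resolution, with the whole exceptional divisor included in the boundary. The curvature of $g$ is bounded by compactness. The standard regularizations of the boundary currents are bounded on both sides by multiples of $g$, so the signs of the discrepancies play no role. And log canonicity says precisely that the relevant volume form is $O(g^n)$.

The second is to \emph{pass to the limit before looking at any subsheaf}, so that there are no error terms. The limit metric satisfies only crude bounds, but these suffice. We need the Chern--Weil formula only as an inequality, and the boundary term in Stokes' formula on a superlevel set always has the right sign.

\subsection*{Earlier work}
The later treatments of Theorem A and its variants that we know, such as \cite{GT,Li,DGP,Gue25,Dai}, mostly keep Enoki's scheme of estimating error terms. Algebraic arguments are available for projective Calabi--Yau varieties with canonical singularities \cite{GKP}, and for the Fano analogue of the theorem \cite{XZ}. Computing slopes directly on an open manifold goes back to Simpson \cite{Sim}. Closest to our second idea is the work of Jinnouchi \cite{Jin1,Jin2}, who deduces polystability from Hermitian--Yang--Mills metrics with poles of finite order. The framework of \cite{Jin2} asks for $L^2$ curvature, for bounds on first derivatives, and for a volume density in $L^q$ with $q>1$. The last condition excludes (i) as soon as $D\ne0$.

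The existence of singular K\"ahler--Einstein metrics is not new \cite{EGZ,BG}, and much sharper boundary asymptotics than ours are in \cite{GW}. We construct the metric again because this is the quickest way to the bounds we need. The barriers that we use are those of Tsuji \cite{Tsu} and Carlson--Griffiths \cite{CG}.

\subsection*{What is assumed}
Besides resolution of singularities and textbook facts on sheaves, curvature and linear elliptic equations, we use three classical results. Here $(Y,\chi)$ is a compact connected K\"ahler manifold of dimension $n$, $dV$ is a smooth positive volume form, and $\ddc=\frac{i}{2\pi}\partial\dbar$.
\begin{itemize}
\item[(AY)] \cite{Aubin,Yau} The equation $(\chi+\ddc v)^n=e^v dV$ has a smooth solution with $\chi+\ddc v>0$. So does $(\chi+\ddc v)^n=dV$, provided $\int dV=\int\chi^n$.
\item[(HT)] (H\"ormander, Tian \cite{Tian}) There are $a,C>0$ such that $\int_Ye^{-av}dV\le C$ for all smooth $v$ with $\chi+\ddc v\ge0$ and $\sup v=0$.
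\item[(EK)] (Evans--Krylov, see \cite{Wang}) Let $v$ be a smooth plurisubharmonic function on a ball of $\mathbb C^n$ with $\det(v_{j\bar k})=e^f$. Bounds on $|v|$, $\Delta v$ and $\|f\|_{C^1}$ give a $C^{2,\beta}$ bound for $v$, with $\beta>0$, on any smaller ball.
\end{itemize}

\subsection*{Organization of the paper}
\begin{itemize}
\item[$\bullet$] \S\ref{sec:est}: two a priori estimates for smooth metrics on a compact manifold.
\item[$\bullet$] \S\ref{sec:poly}: the definitions, and the proof of Theorem A.
\end{itemize}

\section{A priori estimates}\label{sec:est}

\subsection{A metric on the logarithmic tangent bundle}\label{sec:g}
Let $(Y,\om_Y)$ be a compact connected K\"ahler manifold of dimension $n$, and $\Sigma=\sum\Sigma_i$ a reduced simple normal crossing divisor, possibly empty. Put $U=Y\setminus\Sigma$ and $V=T_Y(-\log\Sigma)$. Choose sections $s_i$ defining the $\Sigma_i$, and smooth Hermitian metrics on the $\mathcal O(\Sigma_i)$ with curvature forms $\Theta_i$. On $U$ set
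\[
\ell_i=-\log|s_i|^2,\qquad \ell=\sum_i\ell_i,\qquad Q=\prod_i\ell_i,\qquad
\gamma_i=\tfrac{\sqrt{-1}}{2\pi}\,\partial\ell_i\wedge\dbar\ell_i,\qquad g=\om_Y+\sum_i\gamma_i .
\]
Thus $\ddc\ell_i=\Theta_i$ on $U$. We identify real $(1,1)$-forms with Hermitian forms.

In coordinates where $\Sigma_i=\{z_i=0\}$, the form $\partial\ell_i+dz_i/z_i$ is smooth. Hence $g$ extends to a smooth Hermitian form on $V$ over all of $Y$. It is positive definite: at a point $y$, the kernel of $\om_Y$ on $V_y$ is spanned by the $z_i\partial/\partial z_i$ with $z_i(y)=0$, and $\sum\gamma_i$ is positive there. In particular $g^n$ is comparable to $\om_Y^n/\prod|s_i|^2$.

For any constant $k\ge 0$ we have
\begin{equation}\label{eq:loglog}
-\ddc\log(\ell_i+k)=\frac{\gamma_i}{(\ell_i+k)^2}-\frac{\Theta_i}{\ell_i+k}.
\end{equation}
We multiply the Hermitian metrics by small constants, so that $\ell_i\ge1$ and $\sum\Theta_i/\ell_i\le\om_Y/6$. By \eqref{eq:loglog}, the form $\hat\om=\om_Y-3\ddc\log Q$ then satisfies
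\begin{equation}\label{eq:hat}
\om_Y\le2\hat\om\qquad\text{and}\qquad g\le 2Q^2\hat\om .
\end{equation}

The smooth forms $\Theta_{i,\ep}=\Theta_i+\ddc\log(|s_i|^2+\ep)$ converge to the current $[\Sigma_i]$, so they are unbounded with respect to $\om_Y$. With respect to $g$ they are bounded.

\begin{lemm}\label{lem:key}
There is a constant $C$ such that $-Cg\le\Theta_{i,\ep}\le Cg$ on $U$ for all $\ep>0$.
\end{lemm}

\begin{proof}
We have $\Theta_{i,\ep}=\ddc\log(1+\ep e^{\ell_i})=\tau\Theta_i+\tau(1-\tau)\gamma_i$, where $\tau=\ep/(|s_i|^2+\ep)\in(0,1)$.
\end{proof}

\subsection{A Laplacian estimate}
The following is the Aubin--Yau estimate, in the form given by Siu \cite{Siu}, with $(V,g)$ in place of the tangent bundle.

\begin{prop}\label{prop:lap}
Let $\om$ be a K\"ahler metric on $Y$, $w$ a smooth function on $U$, and $B>0$. Assume that on $U$
\begin{enumerate}
\item[(i)] $\om\ge\om_Y+\ddc w$ and $w\ge-2\log Q-B$;
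\item[(ii)] $\om^n\le Bg^n$;
\item[(iii)] $\Ric\om\le Bg$.
\end{enumerate}
Then $\om\le C(Q^3e^w)^A\,g$, where $A,C>0$ depend only on $B$ and the data of \S\ref{sec:g}.
\end{prop}

\begin{proof}
Let $S=\tr_g\om$. This is the squared norm of the identity map $\iota\colon (V|_U,g)\to(T_U,\om)$, which is a holomorphic section of $\mathrm{Hom}(V|_U,T_U)$. Any nowhere vanishing holomorphic section of a Hermitian bundle with curvature $\Theta$ satisfies $\ddc\log|\iota|^2\ge-\langle\Theta\iota,\iota\rangle/|\iota|^2$. Here
\[
\Theta\iota=\Theta(T_U,\om)\circ\iota-\iota\circ\Theta(V,g).
\]
Take the trace with respect to $\om$. Since $\om$ is K\"ahler, $\tr_\om\Theta(T_U,\om)$ is the Ricci endomorphism. Since $g$ is smooth on $V$ and $Y$ is compact, the $g$-Hermitian endomorphism $\tr_\om\Theta(V,g)$ has norm at most $K\tr_\om\om_Y$, with $K$ independent of $\om$. Writing $\Delta_\om=\tr_\om\ddc$, we get
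\[
\Delta_\om\log S\ \ge\ -\frac{\tr_g\Ric\om}{S}-K\tr_\om\om_Y\ \ge\ -\frac{nB}{S}-2K\tr_\om\hat\om .
\]
Set $A=\max(2K+1,2n-2)$ and $H=\log S-A(w+3\log Q)$. By (i), $\ddc(w+3\log Q)\le\om-\hat\om$, so
\[
\Delta_\om H\ge\tr_\om\hat\om-nB/S-nA .
\]
Also by (i), $H\le\log S-A\log Q+AB$. As $S\le\tr_{\om_Y}\om$ is bounded, $H$ tends to $-\infty$ along $\Sigma$ and attains its maximum at some $x\in U$.

If $S(x)\ge1$, then $\tr_\om\hat\om\le n(A+B)$ at $x$, hence $\tr_\om g\le CQ^2$ at $x$ by \eqref{eq:hat}. Comparing eigenvalues and using (ii), we find
\[
S\le n\,\frac{\om^n}{g^n}\,(\tr_\om g)^{n-1}\le CQ^{2n-2}\quad\text{at }x.
\]
The bound $S(x)\le CQ(x)^{2n-2}$ is trivial if $S(x)<1$. Since $A\ge2n-2$, it gives $H\le H(x)\le C$, which proves the proposition.
\end{proof}

\subsection{A uniform estimate}
The next lemma is needed only for part (ii) of Theorem A. It is a form of Ko\l odziej's estimate \cite{Kol}, uniform in the K\"ahler class as in \cite{EGZ,DP}. We include a proof from the maximum principle. Comparison with auxiliary Monge--Amp\`ere equations is an idea of \cite{CC,GPT}, and auxiliary densities of the shape $e^{-av}\nu$ appear in \cite{GL}. A different short proof is in \cite{GSS}.

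\begin{lemm}\label{lem:unif}
Let $\chi$ be a K\"ahler form on $Y$, and $\mathcal H$ the set of smooth $v$ with $\chi+\ddc v>0$ and $\sup v=0$. Write $\MA(v)=(\chi+\ddc v)^n/\int\chi^n$. Let $v_0\in\mathcal H$ and $\nu=\MA(v_0)$, and let $a,M>0$ satisfy $\int e^{-av}d\nu\le M$ for all $v\in\mathcal H$. Then $v_0\ge-12a^{-1}\log(2^nM)$.
\end{lemm}

\begin{proof}
Let $a_k=\frac a3(\frac23)^k$, so that $\sum_{k\ge0}a_k=a$. Using (AY), define $v_k\in\mathcal H$ inductively by
\[
\MA(v_k)=m_k^{-1}\exp\Big(-\sum_{j<k}a_jv_j\Big)\,\nu ,
\]
where $m_k$ normalizes the mass. We have $1\le m_k\le M$ by H\"older's inequality. At a minimum point $x$ of $v_k-\frac12v_{k+1}$ we have $\chi+\ddc v_k\ge\frac12(\chi+\ddc v_{k+1})$, so
\[
2^n\ge\frac{\MA(v_{k+1})}{\MA(v_k)}(x)\ge M^{-1}e^{-a_kv_k(x)}.
\]
As $v_{k+1}\le0$, it follows that $v_k-\frac12v_{k+1}\ge v_k(x)\ge-a_k^{-1}\log(2^nM)$ on $Y$. Multiply by $2^{-k}$ and sum. Since $\sum2^{-k}a_k^{-1}=12/a$, we get
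\[
v_0\ge2^{-k}v_k-12a^{-1}\log(2^nM)\quad\text{for all }k.
\]
Finally $\int|v_k|\,d\nu\le M/a$, so $2^{-k}v_k\to0$ in $L^1(\nu)$.
\end{proof}

\section{Polystability of the logarithmic tangent sheaf}\label{sec:poly}

\subsection{Generalities}\label{sec:gen}
Let $X$ be a connected normal compact complex space of dimension $n$ with a K\"ahler form $\om_X$, and let $D$ be a reduced divisor. We assume $n\ge2$, since sheaves of rank one are stable. The set $Z=X_{\rm sing}\cup D_{\rm sing}$ has codimension at least two. Put $X^\circ=X\setminus Z$.

\subsubsection*{The logarithmic tangent sheaf}
The sheaf $\T=\T_X(-\log D)$, written $\T_X(-D)$ in \cite{Gue}, consists of the derivations of $\mathcal O_X$ that preserve the ideal of $D$. It is reflexive, so it is the direct image of its restriction to $X^\circ$.

\subsubsection*{A resolution}
By Hironaka's theorem there is a composition $\pi\colon Y\to X$ of blow-ups with centers over $Z$, such that $Y$ is smooth and $\pi^{-1}(Z)\subset\Sigma:=\pi^{-1}(D\cup Z)$ are simple normal crossing divisors. We identify $X^\circ$ with its preimage. Let $\theta=\pi^*\om_X\ge0$, and let $\alpha$ be its class. Then $\alpha^n>0$, and every exceptional divisor has zero intersection with $\alpha^{n-1}$.

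As $\pi$ is a composition of blow-ups, there is an effective exceptional divisor $E$ with $-E$ relatively ample. For small $t>0$ and a suitable Hermitian metric on $\mathcal O(E)$, the form $\om_Y=\theta-t\Theta(E)$ is therefore K\"ahler. We use the notation of \S\ref{sec:g} for $(Y,\Sigma,\om_Y)$. After scaling the metric, the function $\psi=t\log|s_E|^2$ satisfies
\begin{equation}\label{eq:psi}
\theta+\ddc\psi=\om_Y\ \text{ and }\ -C(\ell+1)\le\psi\le0\ \text{ on }U,\qquad\psi\text{ is smooth on }X^\circ .
\end{equation}
Note that $V=\T$ over $X^\circ$.

\subsubsection*{Stability}
The degree of a torsion-free coherent sheaf $\G$ on $X$ is $\deg\G=c_1(\det\G')\cdot\alpha^{n-1}$, where $\G'$ is any torsion-free coherent sheaf on $Y$ that agrees with $\G$ on $X^\circ$. Another choice of $\G'$ changes $c_1$ by exceptional classes only. For a polarized variety this is the usual degree, by the projection formula. The slope is $\mu(\G)=\deg\G/\rk\G$. The sheaf $\G$ is \emph{stable} if $\mu(\F)<\mu(\G)$ whenever $\F\subset\G$ and $0<\rk\F<\rk\G$. It suffices to test saturated subsheaves, those for which $\G/\F$ is torsion-free. A direct sum of stable sheaves of equal slope is \emph{polystable}.

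\subsection{Statement of the result}
In case (i) of Theorem A we set $\lambda=1$ and take $\om_X\in c_1(K_X+D)$. In case (ii) we set $\lambda=0$ and $D=0$, and $\om_X$ is arbitrary.

\begin{theo}\label{thm:main}
In both cases, every saturated subsheaf $\F\subset\T$ of rank $0<r<n$ satisfies $\mu(\F)\le\mu(\T)$. If equality holds, then $\F$ is the image of an endomorphism $p$ of $\T$ with $p^2=p$.
\end{theo}

This implies Theorem A. Indeed, let $\G$ be a direct summand of $\T$ of slope $\mu(\T)$. If $\G$ is not stable, it has a nonzero saturated subsheaf $\F$ of smaller rank with $\mu(\F)\ge\mu(\T)$. Then $\F$ is saturated in $\T$, so equality holds and $\G=\F\oplus\ker(p|_\G)$. Both pieces are direct summands of $\T$ of slope $\mu(\T)$. By induction on the rank, $\G$ is polystable. Now take $\G=\T$.

\subsection{Proof of the theorem}
There are four steps.

\medskip\noindent
\textbf{Step 1. Passing to the resolution.}
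Write $K_Y+\sum b_i\Sigma_i=\pi^*(K_X+D)$, a divisor of class $\lambda\alpha$. The assumptions on the singularities say that $b_i\le1$ for all $i$, and that $b_i<1$ for all $i$ if $\lambda=0$. Moreover $b_i=1$ unless $\Sigma_i$ is exceptional. Hence
\begin{equation}\label{eq:muT}
\mu(\T)=-\tfrac1n(K_Y+\Sigma)\cdot\alpha^{n-1}=-\tfrac{\lambda}{n}\,\alpha^n .
\end{equation}
Let $\mathscr N\subset\Omega^1_X$ be the coherent sheaf of K\"ahler differentials that annihilate $\F$. Let $\F'\subset V$ be the annihilator of the image of $\pi^*\mathscr N\to\Omega^1_Y\subset V^*$. This is a saturated coherent subsheaf. It agrees with $\F$ on a dense open set, hence on all of $X^\circ$ because both are saturated. Outside an analytic set $W\subsetneq Y$ it is a subbundle $F$ of $V$. The line bundle $L=\det\F'$ satisfies $\deg\F=c_1(L)\cdot\alpha^{n-1}$, and the inclusion gives a section
\[
\sigma\in H^0(Y,\Lambda^rV\otimes L^{-1})
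\]
with no zeros outside $W$.

\medskip\noindent
\textbf{Step 2. Construction of a K\"ahler--Einstein metric.}

\begin{prop}\label{prop:KE}
There are a K\"ahler metric $\om=\theta+\ddc\vp$ on $U$ and constants $A,C,N>0$ such that:
\begin{enumerate}
\item[(a)] $\Ric\om=-\lambda\om$ and $\int_U(\om+\om_Y)^n<\infty$;
\item[(b)] for every $\delta>0$ there is $C_\delta$ with $|\vp|\le\delta\ell+C_\delta$;
\item[(c)] $\om\le C(Q^3e^{-\psi})^A\,g$;
\item[(d)] near each point of $X^\circ$ we have $cQ^{-N}g\le\om\le c^{-1}Q^Ng$ for some $c>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The form $\sum b_i\Theta_i-\lambda\theta$ represents $c_1(Y)$, so it is the Ricci form of a smooth volume form $dV$. For $0<\ep\le1$, (AY) gives a K\"ahler metric $\om_\ep=\theta+\ep\om_Y+\ddc\vp_\ep$ on $Y$ with
\begin{equation}\label{eq:MA}
\om_\ep^n=c_\ep\,e^{\lambda\vp_\ep}f_\ep\,dV,\qquad f_\ep=\prod_i(|s_i|^2+\ep)^{-b_i}.
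\end{equation}
If $\lambda=1$ we take $c_\ep=1$. If $\lambda=0$, then $c_\ep$ is fixed by the total mass and we take $\sup\vp_\ep=0$. The constants $C,C_\delta,c_\delta$ below do not depend on $\ep$.

We have $f_\ep\le C\prod_{b_i>0}|s_i|^{-2b_i}$. If $\lambda=0$, this majorant lies in $L^q$ for some $q>1$, and $c_\ep$ stays between two positive constants. In both cases, the condition $b_i\le1$ and Lemma \ref{lem:key} give
\begin{equation}\label{eq:bounds}
f_\ep\,dV\le Cg^n,\qquad
\Ric\om_\ep=-\lambda\om_\ep+\lambda\ep\om_Y+\sum_ib_i\Theta_{i,\ep}\le Cg .
\end{equation}
We claim that for every $\delta\in(0,1]$,
\begin{equation}\label{eq:C0}
\delta\psi-2\log Q-C_\delta\le\vp_\ep\le C .
\end{equation}

\smallskip
$\bullet$ \emph{The case $\lambda=0$.} Apply Lemma \ref{lem:unif} to $\chi=\theta+\ep\om_Y$ and $v_0=\vp_\ep$. By H\"older's inequality and (HT) for $\theta+\om_Y$, its hypothesis holds with $a,M$ independent of $\ep$. So $|\vp_\ep|\le C$.

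\smallskip
$\bullet$ \emph{The upper bound for $\lambda=1$.} On a fixed ball $O\Subset U$ the functions $f_\ep$ have a common positive lower bound, so $\int_O\vp_\ep\,dV\le\int_Oe^{\vp_\ep}dV\le C\int_Y\om_\ep^n\le C$. By (HT), $\int_O(\sup_Y\vp_\ep-\vp_\ep)\,dV\le C$. Adding these bounds gives $\sup_Y\vp_\ep\le C$.

\smallskip
$\bullet$ \emph{The lower bound for $\lambda=1$.} Let $\rho=\delta\psi-2\sum\log(\ell_i+k)$. If $k=k(\delta)$ is large, \eqref{eq:loglog} and \eqref{eq:psi} give
\[
\theta+\ddc\rho\ge c_\delta\Big(\om_Y+\sum\ell_i^{-2}\gamma_i\Big),\qquad c_\delta>0 .
\]
Since $\gamma_i\wedge\gamma_i=0$, expanding the $n$-th power gives $(\theta+\ddc\rho)^n\ge c_\delta^nQ^{-2}g^n$. The function $\vp_\ep-\rho$ tends to $+\infty$ along $\Sigma$, so it has a minimum point $x\in U$. There $\om_\ep\ge\theta+\ddc\rho$, so $Ce^{\vp_\ep}\ge c_\delta^nQ^{-2}$ at $x$ by \eqref{eq:MA} and \eqref{eq:bounds}. As $\rho\le-2\log Q$, the minimum of $\vp_\ep-\rho$ is at least $-C_\delta$. This proves \eqref{eq:C0}.

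\smallskip
By \eqref{eq:psi}, \eqref{eq:bounds} and \eqref{eq:C0} with $\delta=1$, Proposition \ref{prop:lap} applies to $\om_\ep$ and $w=\vp_\ep-\psi$, with $B$ independent of $\ep$. Thus the $\om_\ep$ satisfy (c) uniformly. In particular $\vp_\ep$ and $\ddc\vp_\ep$ are locally uniformly bounded on $U$, and hence so is $d\vp_\ep$. By (EK) and the Schauder estimates, along some sequence $\ep\to0$ the $\vp_\ep$ converge in $C^\infty_{\rm loc}(U)$ to a function $\vp$, and $\om=\theta+\ddc\vp$ is a K\"ahler metric with
\[
\om^n=c_0\,e^{\lambda\vp}\prod_i|s_i|^{-2b_i}\,dV,\qquad c_0>0 .
\]
This equation gives $\Ric\om=-\lambda\om$, and Fatou's lemma gives the rest of (a). Property (c) passes to the limit, and (b) follows from \eqref{eq:C0} and \eqref{eq:psi}.

Near a point of $X^\circ$, the function $\psi$ is bounded and the only components of $\Sigma$ present have $b_i=1$. So there $\om\le CQ^{3A}g$ by (c), and $\om^n\ge cQ^{-2}g^n$ by \eqref{eq:C0}. These two bounds give (d).
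\end{proof}

\medskip\noindent
\textbf{Step 3. The slope inequality.}
All integrations by parts are covered by one lemma.

\begin{lemm}\label{lem:stokes}
Let $T$ be a smooth closed positive $(n-1,n-1)$-form on $U$ with $\int_U\om_Y\wedge T<\infty$. Let $u\colon U\to[-\infty,\infty)$ be continuous, and smooth on $U'=\{u>-\infty\}$. Assume that $u-\delta\ell$ is bounded above for every $\delta>0$, and that the negative part of $\ddc u\wedge T$ is integrable on $U'$. Then
\[
\int_{U'}\ddc u\wedge T\le0 .
\]
\end{lemm}

\begin{proof}
The function $v=u-\delta\ell$ tends to $-\infty$ along $\Sigma$, so the sets $\{v\ge-k\}$ are compact and exhaust $U'$. If $-k$ is a regular value, Stokes' formula gives
\[
\int_{\{v>-k\}}\ddc v\wedge T=\int_{\partial\{v>-k\}}d^cv\wedge T\le0,
\]
because $dv\wedge d^cv\wedge T\ge0$ and $v$ decreases in the outward direction. The form $\ddc\ell\wedge T=\sum\Theta_i\wedge T$ is integrable. Letting $k\to\infty$ through regular values, we obtain $\int_{U'}\ddc u\wedge T\le\delta\int_{U'}\ddc\ell\wedge T$. Now let $\delta\to0$.
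\end{proof}

We first deduce that, for every smooth closed real $(1,1)$-form $\eta$ on $Y$,
\begin{equation}\label{eq:mass}
\int_U\eta\wedge\om^{n-1}=\{\eta\}\cdot\alpha^{n-1}\qquad\text{and}\qquad\int_U\om^n=\alpha^n .
\end{equation}
By linearity we may take $\eta$ K\"ahler. Let $T$ be $\om^{n-1}$ or one of the forms $\eta\wedge\om^j\wedge\theta^{n-2-j}$. By (a), the forms $\om_Y\wedge T$ and $\ddc\vp\wedge T=(\om-\theta)\wedge T$ are integrable. By (b), Lemma \ref{lem:stokes} applies to both $\vp$ and $-\vp$, so $\int_U\om\wedge T=\int_U\theta\wedge T$. We can therefore replace the factors $\om$ in \eqref{eq:mass} by $\theta$ one at a time, which proves both identities.

Now fix a smooth Hermitian metric $h$ on $L$, measure $\sigma$ with $\om$ and $h$, and set
\[
u=\log|\sigma|^2_{\om,h}+rA\psi,\qquad \eta=c_1(L,h)+rA(\om_Y-\theta).
\]
Since $|\sigma|_{g,h}$ is bounded, (c) gives $u\le3rA\log Q+C$. Since the class of $\om_Y-\theta$ is exceptional, $\{\eta\}\cdot\alpha^{n-1}=\deg\F$.

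On $U\setminus W$ we have $\ddc u=\eta-c_1(F,\om)$, where $c_1(F,\om)$ is the Chern form of the metric induced on $F$. Let $p$ be the $\om$-orthogonal projection onto $F$. With the norm of $\dbar p$ suitably normalized, the curvature formula for a subbundle \cite[Ch.~I, \S6]{Koba} reads
\[
c_1(F,\om)\wedge\om^{n-1}=\tfrac1n\Big(\tr\big(p\circ\tr_\om\Theta(T_U,\om)\big)-|\dbar p|^2\Big)\om^n .
\]
As $\tr_\om\Theta(T_U,\om)=-\lambda\,\mathrm{Id}$, we obtain
\[
\ddc u\wedge\om^{n-1}=\eta\wedge\om^{n-1}+\frac{\lambda r}{n}\,\om^n+\frac1n|\dbar p|^2\om^n\qquad\text{on }U\setminus W.
\]
The first two terms on the right are integrable, the third is nonnegative, and $W$ has measure zero. So Lemma \ref{lem:stokes} applies to $u$ and $T=\om^{n-1}$. With \eqref{eq:mass} and \eqref{eq:muT}, it gives
\begin{equation}\label{eq:CW}
\mu(\F)+\frac1{rn}\int_{U\setminus W}|\dbar p|^2\om^n\ \le\ -\frac\lambda n\,\alpha^n=\mu(\T).
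\end{equation}

\medskip\noindent
\textbf{Step 4. The equality case.}
If $\mu(\F)=\mu(\T)$, then \eqref{eq:CW} shows that $p$ is holomorphic on $U\setminus W$. Its operator norm for $\om$ is $1$. By (d), near any point of $X^\circ$ its matrix entries in a holomorphic frame of $V$ are $O(Q^N)$. They are thus locally square integrable, and extend holomorphically across the analytic set $\Sigma\cup W$. So $p$ is an endomorphism of $\T|_{X^\circ}$, and by reflexivity an endomorphism of $\T$. It still satisfies $p^2=p$. Its image is a direct summand, hence saturated, and agrees with $\F$ on a dense open set. The image is therefore $\F$. This proves Theorem \ref{thm:main}, and with it Theorem A.\qed

\begin{rema}
Log canonicity enters only through the volume bound in \eqref{eq:bounds}. The stronger klt assumption in case (ii) serves only to bound $c_\ep$ and $\vp_\ep$. In the equality case $p$ is holomorphic and self-adjoint, hence parallel, so the stable summands of $\T$ are parallel for $\om$ on $U$.
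\end{rema}

\end{document}
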